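\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Gamm}{\mathrm{Gamma}^{-1}}
\newcommand{\ttt}{\tilde t}
\newcommand{\tbeta}{\tilde\beta}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\eps}{\epsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\LD}{\ensuremath{(\mathrm{LD})}}
\newcommand{\HD}{\ensuremath{(\mathrm{HD})}}
\newcommand{\HDp}{\ensuremath{(\mathrm{HD}_{>})}}
\newcommand{\HDm}{\ensuremath{(\mathrm{HD}_{<})}}
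\newcommand{\pr}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Pf}{Pf}

\title{A shift argument for the stationary half-space log-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Zeng and Zhang on the stationary
half-space log-gamma polymer: the exact diagonal formulas in the Low and High
density phases, their critical scaling limits, the limit law of the free energy,
and the exponential tail bounds. The main observation is that the Bessel
transform computed by these formulas is, already at finite size, an integrated
distribution function. The limit law is therefore a derivative, and the upper
tail comes from a single residue. The lower tail follows from log-concavity and
superadditivity. No comparison with the full-space polymer is needed.
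\end{abstract}

\maketitle

\section{Introduction}

The log-gamma polymer of Sepp\"al\"ainen \cite{Sep} is a solvable
positive-temperature model in the KPZ class. For its half-space version,
Imamura, Mucciconi and Sasamoto \cite{IMS} expressed the Laplace transform of the
diagonal partition function as a Fredholm Pfaffian. Barraquand and Corwin
\cite{BC} constructed a two-parameter family of stationary measures.

Stationary half-space fluctuations were computed for last passage percolation in
\cite{BFO,Zeng}, and by replica methods for the KPZ equation in
\cite{BKLD1,BKLD2}. Zeng and Zhang \cite{ZZ} then solved the polymer. They found
exact formulas in three parameter regimes and deduced the limit law under
critical scaling. In this work we reprove their main results by one shorter
argument that covers the three regimes together.

\subsection{The polymer with stationary initial conditions}
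Let $\Gamm(\theta)$ be the law with density
$w^{-\theta-1}e^{-1/w}/\Gamma(\theta)$ on $(0,\infty)$. Fix $\alpha>t>0$ and
$\beta\ge -t$. Starting from a first row $Z(\cdot,1)$, set
\[
Z(i,j)=\omega_{i,j}\bigl(Z(i-1,j)+Z(i,j-1)\bigr),\qquad
Z(j,j)=\omega_{j,j}Z(j,j-1)\qquad(i>j\ge2),
\]
where $\omega_{i,j}\sim\Gamm(2\alpha)$ and $\omega_{j,j}\sim\Gamm(\alpha+\beta)$.
Let $W_1,W_2$ be multiplicative random walks started at $1$, with steps
$\Gamm(\alpha-t)$ and $\Gamm(\alpha+t)$. If $\beta>-t$, let
$\omega\sim\Gamm(\beta+t)$. All these variables are independent.

\begin{define}\label{def:models}
In the Low density case \LD{} we take $\beta=-t$ and $Z(1+x,1)=W_2(x)$, and we
put $Z_N=Z(N,N)$. In the High density case \HD{} we take
\begin{equation}\label{eq:initial}
Z(1+x,1)=\omega W_2(x)+\sum_{l=1}^{x}W_1(l)\frac{W_2(x)}{W_2(l-1)},
\end{equation}
and we put $Z_N=Z(N-1,N-1)$. This case consists of \HDp, where $\beta>t$, and
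\HDm, where $-t<\beta<t$.
\end{define}

In \cite{ZZ} these variables are called $\mathcal Z^t(N,N)$ and
$\mathcal Z^{t,\beta}(N-1,N-1)$.

\subsection{Main results}
The modified Bessel function $K_0$ satisfies
$2K_0(2\sqrt c)=\int_0^\infty e^{-cy-1/y}\,dy/y$. Define
\[
\Phi_N(\tau)=
\begin{cases}
\E\Bigl[2K_0\bigl(2\sqrt{e^{-\tau}Z_N}\bigr)\Bigr]&\text{in case }\LD,\\[2mm]
\dfrac1{\Gamma(\beta-t)}\,\E\displaystyle\int_0^\infty
2K_0\bigl(2\sqrt{e^{-\tau}Z_Nw}\bigr)\,w^{t-\beta-1}e^{-1/w}\,dw
&\text{in case }\HD.
\end{cases}
\]

\begin{thm}[Exact formulas]\label{thm:finite}
Let $0<t<\min\{\frac12,\alpha\}$ and $N>1/t$. In each of the cases \LD, \HDp{}
and \HDm{} we have $\Phi_N(\tau)=Q_N(\tau)$ for all $\tau\in\R$, where $Q_N$ is
given in Definition~\ref{def:finite}.
\end{thm}

Let $\psi=\Gamma'/\Gamma$, $f=2\psi(\alpha)$ and $\sigma=-\psi''(\alpha)$. Fix
$\alpha,\ttt>0$. In case \HD{} fix also $\tbeta>-\ttt$ with
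$\kappa:=\tbeta-\ttt\ne0$. The critical scaling is
\begin{equation}\label{eq:scaling}
\eps=(\sigma N)^{-1/3},\qquad t=\eps\ttt,\qquad
\beta=\eps\tbeta\ \text{ in case }\HD,\qquad \tau=-Nf+s/\eps .
\end{equation}
We write $X_N=\eps(\log Z_N+Nf)$ and $q_N(s)=\eps\,\Phi_N(\tau)$. Let $\Delta$ be
the identity operator in case \LD{} and $1+\kappa^{-1}\partial_s$ in case \HD.
Let $A_0=\ttt-\tbeta$ in case \HDm{} and $A_0=0$ otherwise.

\begin{thm}[Critical limit]\label{thm:limit}
Let $\tQ$ be as in Definition~\ref{def:limit}. In each of the three cases,
$q_N(s)\to\tQ(s)$ for every $s\in\R$. Moreover, $X_N$ converges in law to a
random variable $X$, and for all $s\in\R$ and $A>A_0$,
\begin{equation}\label{eq:law}
\Pb(X\le s)=\Delta\tQ'(s)
=\Delta\int_\R\int_\R\frac{A-\I y}{2\pi}\,e^{-Ax}e^{\I xy}\,\tQ(x+s)\,dx\,dy .
\end{equation}
The outer integral is the limit of the integrals over $[-M,M]$ as $M\to\infty$.
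\end{thm}

\begin{thm}[Tails]\label{thm:tails}
In each of the three cases there is $c>0$ with the following property. For every
$\lambda>0$ there are $C$ and $N_0$ such that, for all $N\ge N_0$ and $x>0$,
\[
\Pb(X_N\ge x)\le Ce^{-cx},\qquad \Pb(X_N\le-x)\le Ce^{-\lambda x}.
\]
\end{thm}

\subsection{Connection to existing results}
Theorem~\ref{thm:finite} is \cite[Theorems 1.6, 1.10, 1.13]{ZZ}, and
Theorem~\ref{thm:limit} contains
\cite[Theorems 1.7, 1.8, 1.11, 1.12, 1.14, 1.15]{ZZ}. Our $Q_N$ and $\tQ$ are the
functions of that paper in compressed notation. Remark~\ref{rmk:dictionary}
matches them term by term, and Remark~\ref{rmk:misprints} lists the misprints
that we correct. The first equality in \eqref{eq:law} is stated as an expectation
in \cite[Section 1.3]{ZZ}. Theorem~\ref{thm:tails} contains
\cite[Theorems 13.5, 13.6, 14.5]{ZZ}, where $\lambda<2\ttt$.

More recently, Occelli and Zeng \cite{OZ} found new formulas for stationary
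geometric last passage percolation, and matched one of them with the
zero-temperature limit of the Low density formula of \cite{ZZ}.

\subsection{Method and novelty}
Like \cite{ZZ}, we start from the Pfaffian of \cite{IMS} and treat the poles that
obstruct analytic continuation as a finite-rank perturbation. This device appears
in \cite{BFO} and \cite[Theorem 5.12]{IMS}, and its rank-four form is due to
\cite{ZZ}. Our change to this part is one of organization. With a single
antisymmetric pairing, three Gamma identities show at once that only one term
needs to be continued by hand.

The main simplification is in the passage to the limit law. In \cite{ZZ} it uses
the inversion formula of \cite{BCFV}, tail bounds for both $X_N$ and $q_N$, and a
further continuation in $\tbeta$. The tail bounds in turn rest on the identity of
\cite{BW}, the full-space lower tail of \cite{BSS}, steepest descent for
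full-space Fredholm determinants, and the stationarity and symmetry results of
\cite{BC}. We use none of these results. Instead we note the exact identity
\[
\Delta q_N'(s)=\Pb(X_N+\eps\xi_N\le s),
\]
where $\xi_N$ is an explicit independent variable of order one. It identifies
the limit law, and it lets us read the upper tail off the exact formula. The
asymptotic analysis takes place on vertical lines and rests on one inequality for
the Gamma function. The lower tail follows from the log-concavity of the Laplace
transform as a function of $\tau$, and from superadditivity.

The identity is a positive-temperature form of the shift argument of Baik and
Rains \cite{BR}, used in half-space in \cite{BFO}. Reading a Laplace transform as
a Gumbel shift is standard; see for instance \cite{IMS}. Derivative formulas for
limits of stationary positive-temperature models appear in
\cite{BCFV,IS,Agg,BKLD1,BKLD2}. Log-concavity of last passage laws is studied in
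\cite{BK}, and improving a lower tail by superadditivity is a simple instance of
the bootstrapping in \cite{GH}.

\subsection{Organization of the paper}
Sections~\ref{sec:notation}--\ref{sec:pfaffian} fix notation, define $Q_N$ and
$\tQ$, and state the formula of \cite{IMS}. Section~\ref{sec:continuation} proves
Theorem~\ref{thm:finite}, and Section~\ref{sec:asymptotics} contains the
asymptotic analysis. Section~\ref{sec:shift} gives the shift argument.
Section~\ref{sec:tails} proves Theorems~\ref{thm:tails} and~\ref{thm:limit}.

\section{Basic notations}\label{sec:notation}

Let $\ell_d$ be the line $d+\I\R$, oriented upwards. Put
\[
\gamma_a(z)=\frac{\Gamma(a-z)}{\Gamma(a+z)},\qquad R(z,w)=\frac{z-w}{z+w},\qquad
S(z,w)=\frac{\sin\pi(z-w)}{\sin\pi(z+w)} .
\]
Then $\gamma_a(-z)=1/\gamma_a(z)$. The recursion and reflection formulas for
$\Gamma$ give
\begin{equation}\label{eq:three}
\begin{gathered}
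R(a,z)\gamma_a(z)=\gamma_{1+a}(z),\qquad S(a,z)\gamma_a(z)=\gamma_{1-a}(z),\\
R(a,z)S(a,z)\gamma_a(z)=\gamma_{-a}(z).
\end{gathered}
\end{equation}

Our functions of $x\ge0$ come in the form $\phi(x)=\int e^{-xz}\nu_\phi(dz)$, where
the complex measure $\nu_\phi$ lives on a vertical line and finitely many points.
Define the antisymmetric pairing
\[
\pr\phi\chi=\iint R(z,w)\,\nu_\phi(dz)\,\nu_\chi(dw).
\]
Call $\phi$ \emph{decaying} if $\nu_\phi$ lives in $\Re z>0$ and
$\int(1+|z|)\,|\nu_\phi|(dz)<\infty$. For decaying functions,
\begin{equation}\label{eq:wronskian}
\pr\phi\chi=\int_0^\infty(\phi\chi'-\phi'\chi)\,dx .
\end{equation}

We write $(\phi\wedge\chi)(x,y)=\phi(x)\chi(y)-\chi(x)\phi(y)$. For an
antisymmetric kernel $K$ let
\[
\mathbf K=\begin{pmatrix}K&-\partial_yK\\-\partial_xK&\partial_x\partial_yK\end{pmatrix},
\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
\[
P[K]=\Pf(J-\mathbf K)_{\mathbb L^2(0,\infty)}
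=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{(0,\infty)^n}
\Pf\bigl(\mathbf K(x_i,x_j)\bigr)_{i,j=1}^n\,dx .
\]
If the entries of $\mathbf K$ are bounded by $Me^{-c(x+y)}$, then by Hadamard's
bound the $n$th term is at most $(2n)^{n/2}(M/2c)^n/n!$ in modulus. Under a
uniform bound of this kind, $P[K]$ therefore respects pointwise limits and
holomorphic dependence on parameters. We also use the identity
$P[K]^2=\det(I-J^{-1}\mathbf K)$ from \cite[Section 8]{Rains}.

\section{Definition of functions}\label{sec:functions}

For a list $\mathbf a=(a_0,\dots,a_N)$, a real $\tau$ and $d\in(\frac1N,\frac12)$,
set
\begin{equation}\label{eq:K}
\begin{gathered}
g(z)=e^{-\tau z}\,\Gamma(2z)\prod_{i=0}^N\gamma_{a_i}(z),\qquad
\mu(dz)=g(z)\frac{dz}{2\pi\I}\ \text{ on }\ell_d,\\
K(x,y)=\iint S(z,w)e^{-xz-yw}\mu(dz)\mu(dw).
\end{gathered}
\end{equation}
Write $P=P[K]$ and $T\phi(x)=\pr{K(x,\cdot)}{\phi}$. The measure of $T\phi$ lives
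on $\ell_d$, so $T\phi$ decays even when $\phi$ grows. Put
\begin{align*}
\Omega(\phi,\chi)&=P[K+\phi\wedge\chi]-P\qquad\text{for decaying }\phi,\chi,\\
\{\phi,\chi\}&=P\pr\phi\chi+P\pr\phi{T\chi}+\Omega(T\phi,T\chi).
\end{align*}

The lists that we need contain an auxiliary parameter $u$:
\begin{equation}\label{eq:lists}
\mathbf a=(u,t,\alpha,\dots,\alpha)\ \text{ in case }\LD,\qquad
\mathbf a=(\beta,u,t,\alpha,\dots,\alpha)\ \text{ in case }\HD.
\end{equation}
For an entry $a=a_j$ let $r_a=e^{-\tau a}\prod_{i\ne j}\gamma_{a_i}(a)$. For
generic parameters, $-r_a$ is the residue of $g$ at $a$. Define
\begin{align*}
\sA(x)&=r_ue^{-ux},&\sB(x)&=\int S(u,z)e^{-xz}\mu(dz),&
\sE&=\Gamma(u+t)\,\sA,\\
\sC(x)&=r_\beta e^{-\beta x},&\sD(x)&=\int S(\beta,z)e^{-xz}\mu(dz).
\end{align*}
The functions $\sC,\sD$ are used only in case \HDm. Since $r_u$ contains the
factor $1/\Gamma(t+u)$, the function $\sE$ is regular at $u=-t$.

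\begin{define}[Finite size]\label{def:finite}
Take $u=-t$ and $\frac1N<d<t$. In case \HDm{} take also $d>|\beta|$. In cases
\LD{} and \HDp{} set
\begin{equation}\label{eq:Q1}
Q_N(\tau)=P\pr\sE\sB+\Omega(T\sE,\sB).
\end{equation}
In case \HDm{} set
\begin{equation}\label{eq:Q2}
Q_N(\tau)=\frac{\{\sE,\sB\}\bigl(P+\{\sC,\sD\}\bigr)-\{\sB,\sC\}\{\sD,\sE\}
+\bigl(S(\beta,u)P+\{\sB,\sD\}\bigr)\{\sC,\sE\}}{P}.
\end{equation}
\end{define}

\begin{define}[Critical limit]\label{def:limit}
Let $\rho(z)=1$ in case \LD{} and $\rho(z)=(\tbeta+z)/(\tbeta-z)$ in case \HD.
Take $0<\delta<\ttt$, with $\delta>|\tbeta|$ in case \HDm. Define $\tQ(s)$ by
\eqref{eq:Q1} and \eqref{eq:Q2}, after replacing $(u,\beta,d,S)$ throughout by
$(-\ttt,\tbeta,\delta,R)$ and $g,\sE,\sC$ by
\[
\tilde g(z)=\frac{\rho(z)}{2z}e^{z^3/3-sz},\qquad
\widetilde\sE(x)=\frac{\rho(-\ttt)}{2\ttt}e^{-\ttt^3/3+\ttt(s+x)},\qquad
\widetilde\sC(x)=e^{\tbeta^3/3-\tbeta(s+x)}.
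\]
We write $\widetilde P(s)$ for the corresponding $P$.
\end{define}

In case \HDm{} we will see that $P$ and $\widetilde P$ have only isolated real
zeros, and that both quotients extend continuously across them. This is how $Q_N$
and $\tQ$ are defined at those points.

All the integrals above have the same structure:
\begin{equation}\label{eq:structure}
\parbox{0.84\textwidth}{each integration variable $z$ occurs in one factor $g$, in
one factor $S$, and in either one factor $R$ or one exponential $e^{-xz}$, which
is differentiated at most once.}
\end{equation}
By Stirling's formula $\gamma_a(z)=O(|z|^{-2d})$ on $\ell_d$, locally uniformly in
$a$ as long as no pole lies on $\ell_d$. Hence, for $z,w\in\ell_d$,
\begin{equation}\label{eq:finitebounds}
\begin{gathered}
|g(z)|\le C(1+|z|)^{-\frac12-2dN}e^{-\pi|\Im z|},\qquad
|R(z,w)|\le C(1+|z|)(1+|w|),\\
|S(z,w)|\le Ce^{\pi(|\Im z|+|\Im w|-|\Im(z+w)|)}.
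\end{gathered}
\end{equation}
Since $dN>1$, each variable contributes $O((1+|z|)^{-3/2})$ in total. So all the
integrals converge absolutely, and the entries of every matrix kernel are
$O(e^{-d(x+y)})$.

In Definition~\ref{def:limit}, $e^{z^3/3}$ has Gaussian decay on $\ell_\delta$.
All ingredients of $\tQ$ are thus entire in $s$, and $\widetilde P(s)\to1$ as
$s\to+\infty$. In particular $\tQ$ is meromorphic.

\begin{rmk}\label{rmk:dictionary}
To compare with \cite[Section 3]{ZZ}, substitute $X=\tau+x$ and $Z=-z$ there, and
use \eqref{eq:three}. In cases \LD{} and \HDp{} one finds
\[
\widehat K=K,\qquad\widehat B=\sB,\qquad\widehat C=\pr\sE\sB,\qquad
\widehat\phi_2=T\sE,\qquad\widehat\phi_1=(T\sE)'.
\]
In case \HDm{} one finds $\widehat\aleph_1=T\sB$, $\widehat\eta_2=T\sC$,
$\widehat\Theta_1=\widehat\theta_2=T\sD$ and
$\widehat\zeta_2=-\widehat\psi_1=T\sE$. The other component of each pair is the
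derivative, up to sign. The six letters used there correspond to the following
pairs:
\[
\begin{array}{c|cccccc}
&\mathcal M&\mathcal N&\mathcal A&\mathcal B&\mathcal C&\mathcal D\\\hline
(\phi,\chi)&(\sE,\sB)&(\sC,\sD)&(\sB,\sC)&(\sB,\sD)&(\sC,\sE)&(\sD,\sE)
\end{array}
\]
The constants with subscripts $1$ and $2$ are $\pr\phi\chi$ and $\pr\phi{T\chi}$,
with an extra summand $1$ in $\mathcal N_1$ and $S(\beta,-t)$ in $\mathcal B_1$.
Thus \eqref{eq:Q2} is
$(\widehat{\mathcal M}\widehat{\mathcal N}-\widehat{\mathcal A}\widehat{\mathcal D}
+\widehat{\mathcal B}\widehat{\mathcal C})/P$. The limiting functions match in the
same way, with the wedge $C(\delta;\pi/3)$ of \cite{ZZ} traversed downwards. It can
be straightened to a vertical line, because $e^{z^3/3}$ has Gaussian decay between
the two contours.
\end{rmk}

\begin{rmk}\label{rmk:misprints}
We make four corrections to the printed formulas of \cite{ZZ}. None restricts the
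parameters of the model.
\begin{enumerate}
\item In Definition 3.6 there, the off-diagonal entries of the matrix kernel are
interchanged, and $\Gamma(1-t-V)$ in $\mathcal M_2$ should be $\Gamma(1+t-V)$.
\item In Definition 3.8, $\widetilde{\mathcal M}$ and $\widetilde{\mathcal N}$ should
be assembled by the same formulas as $\widehat{\mathcal M}$ and
$\widehat{\mathcal N}$, of which they are the limits.
\item In those two definitions the contour should satisfy $d>|\beta|$ and
$\delta>|\tbeta|$. Indeed $\mathcal N_1$ jumps by one when $d$ crosses $-\beta$, by
the residue computation in Lemma~\ref{lem:crossing} below.
\item In Theorems 1.8 and 1.12 the factor in the Fourier integral should be
$(A-\I y)/2\pi$, as it is in their proofs and in Theorem 1.15.
\end{enumerate}
\end{rmk}

\section{Pfaffian structure of the half-space model}\label{sec:pfaffian}

Given $\mathbf a$, put $\theta_{i,j}=a_i+a_j$ for $1\le j<i\le N$ and
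$\theta_{i,i}=a_0+a_i$. For positive weights $w=(w_v)$ on the triangle
$\{1\le j\le i\le N\}$, let $Z(w)=\sum_\pi\prod_{v\in\pi}w_v$. The sum runs over
up-right paths in the triangle from $(1,1)$ to $(N,N)$. Define
\begin{equation}\label{eq:L}
L(\mathbf a,\tau)=\int\exp\bigl(-e^{-\tau}Z(w)\bigr)
\prod_v\frac{w_v^{-\theta_v-1}e^{-1/w_v}}{\Gamma(\theta_v)}\,dw_v .
\end{equation}
When all $\theta_v>0$, this is the Laplace transform of the partition function
with independent $\Gamm(\theta_v)$ weights. The following is the only result on
the polymer that we import.

\begin{thm}[{\cite[Theorem 5.10]{IMS}}]\label{thm:IMS}
If $\frac1N<d<\min\{\frac12,a_0,\dots,a_N\}$, then $L(\mathbf a,\tau)=P[K]$ for all
$\tau\in\R$, with $K$ as in \eqref{eq:K}.
\end{thm}

\begin{lemma}\label{lem:entire}
For the lists \eqref{eq:lists}, both $L$ and $\Gamma(u+t)L$ are entire in
$(u,\beta)$. The latter equals $\Phi_N(\tau)$ at $u=-t$. The function $\Phi_N$ is
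finite and continuous.
\end{lemma}

\begin{proof}
Let $H=e^{-\tau}Z(w)+\sum_v1/w_v$. Every vertex $v$ lies on some path $\pi$. The
$2N-1$ numbers $e^{-\tau}Z(w)$ and $1/w_{v'}$, $v'\in\pi\setminus\{v\}$, are each at
most $H$, and their product is at least $e^{-\tau}w_v$. Hence
$H\ge c\sum_v(w_v^{1/(2N-1)}+1/w_v)$, locally uniformly in $\tau$. So
\eqref{eq:L} without its Gamma factors converges locally uniformly for all complex
$\theta_v$ and real $\tau$. This gives the analyticity and the continuity.

In case \LD{} the weight at $(1,1)$ has shape $u+t$ and is common to all paths. At
$u=-t$ the remaining weights produce $Z_N$, and the integral over $w_{1,1}$
produces $2K_0$. In case \HD{} the weights at $(1,1)$ and $(2,1)$ have shapes
$\beta+u$ and $u+t$, and both are common to all paths. At $u=-t$ they produce the
$w$-integral and the Bessel function in $\Phi_N$. Once they are removed, the
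partition function at $(2+x,2)$ is \eqref{eq:initial}, where $2+l$ is the column
in which the path leaves the first row. So the remaining weights again produce
$Z_N$.
\end{proof}

\section{Reformulation of the kernel and analytic continuation}
\label{sec:continuation}

\subsection{Finite-rank perturbations}
The next lemma is standard linear algebra. Let $J_m$ be the block diagonal matrix
with $m$ blocks $J$.

\begin{lemma}\label{lem:rank}
On decaying functions $\Omega$ is bilinear and antisymmetric, and
\begin{gather}
\Omega(\phi,\chi)=P\pr\phi\chi+\Omega(T\phi,\chi)=\{\phi,\chi\},\label{eq:rank2}\\
P\cdot P[K+\phi_1\wedge\phi_2+\phi_3\wedge\phi_4]
=\Pf\Bigl(PJ_2+\bigl(\Omega(\phi_i,\phi_j)\bigr)_{i,j=1}^4\Bigr).\label{eq:rank4}
\end{gather}
\end{lemma}

\begin{proof}
Extend the pairing to the Sobolev space $H^1(0,\infty)$ by \eqref{eq:wronskian}.
The operator $J^{-1}\mathbf K$ is an absolutely convergent integral of rank-one
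operators, hence of trace class. Its range lies in $\{(\phi',\phi):\phi\in H^1\}$,
and on this closed subspace it acts as $T$. So $P^2=\det(I-T)$. The antisymmetry of
$K$ gives $\pr{T\phi}\chi=\pr\phi{T\chi}$.

If $K$ is replaced by $\lambda K$, all the claims become identities between entire
functions of $\lambda$. We may therefore assume $\|T\|<1$. The matrix
$M_{ij}=\pr{\phi_i}{(I-T)^{-1}\phi_j}$ is then antisymmetric. Adding
$\sum_{i=1}^m\phi_{2i-1}\wedge\phi_{2i}$ to $K$ adds
$\sum_{i,j}(J_m)_{ij}\,\phi_i\pr{\phi_j}{\cdot}$ to $T$. This multiplies $\det(I-T)$
by $\det(I-J_mM)=\Pf(J_m+M)^2$. Hence
\[
P\Bigl[K+\sum_{i=1}^m\phi_{2i-1}\wedge\phi_{2i}\Bigr]=P\cdot\Pf(J_m+M),
\]
where the sign is fixed by scaling all $\phi_i$ to zero and using analyticity. For
$m=1$ this says $\Omega(\phi,\chi)=P\pr\phi{(I-T)^{-1}\chi}$, and the Neumann series
gives \eqref{eq:rank2}. For $m=2$ it gives \eqref{eq:rank4}.
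\end{proof}

\subsection{Analytic continuation}
Fix $t,\alpha,N$ as in Theorem~\ref{thm:finite} and $d$ as in
Definition~\ref{def:finite}. In cases \LD{} and \HDp{} let
$\mathcal U=\{u:-\frac12<\Re u<d\}$. In case \HDm{} let $\beta$ vary as well, and
put
\[
\mathcal U=\{(u,\beta):-\tfrac12<\Re u<d,\ |\Re\beta|<d,\ u\ne\pm\beta\}.
\]
In each case $\mathcal U$ is a connected complex domain containing the point at
which $Q_N$ is defined. Let $g^*$ denote $g$ with $u$ replaced by $-u$. The last
identity in \eqref{eq:three} gives
\begin{equation}\label{eq:AB}
\pr\sA\sB=r_u\int_{\ell_d}g^*(z)\frac{dz}{2\pi\I}\qquad(\Re u\ne-d).
\end{equation}

\begin{lemma}\label{lem:crossing}
Replace $\sE$ by $\sA$ in \eqref{eq:Q1} and \eqref{eq:Q2}. Then every pairing and
Fredholm Pfaffian occurring there, except $\pr\sA\sB$, is holomorphic on
$\mathcal U$. The function $\mathbf 1_{\{\Re u>-d\}}+\pr\sA\sB$ also extends
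holomorphically to $\mathcal U$.
\end{lemma}

\begin{proof}
On $\mathcal U$ the scalars $r_u$, $r_\beta$, $R(\beta,u)$, $S(\beta,u)$ are
holomorphic, and no pole of $g$, $R(\beta,\cdot)$ or $S(\beta,\cdot)$ meets
$\ell_d$. Only the pole $z=-u$ of $R(u,z)$ and $S(u,z)$ can do so. If $z$ occurs in
just one of these two factors, then by \eqref{eq:three} that factor turns
$\gamma_u(z)$ into $\gamma_{1\pm u}(z)$. This has no pole on $\ell_d$, because
$\Re(1\pm u)>\frac12$, and it obeys the same Stirling bound. By
\eqref{eq:structure}, a variable occurs in both factors only in $\pr\sA\sB$. This
proves the first claim.

Choose $d_1\in(d,t)$. The only possible pole of $g^*$ in $d\le\Re z\le d_1$ is
$z=-u$. The residue of $r_ug^*$ there is $-1$, since $\gamma_a(u)\gamma_a(-u)=1$.
Consequently
\[
\mathbf 1_{\{\Re u>-d\}}+\pr\sA\sB=1+r_u\int_{\ell_{d_1}}g^*(z)\frac{dz}{2\pi\I}
\qquad(\Re u>-d_1,\ \Re u\ne-d).
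\]
The right side is holomorphic across $\Re u=-d$, and \eqref{eq:AB} is holomorphic
elsewhere in $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose $d_0\in(\frac1N,d)$ and first let $u\in(d_0,d)$. In case \HDm{} let also
$\beta\in(d_0,d)$ with $\beta\ne u$. Apply Theorem~\ref{thm:IMS} on $\ell_{d_0}$ and
move both contours to $\ell_d$. No pole of $S$ is met, because $0<\Re(z+w)<1$. The
residues of $g$ add to $\mu$ an atom of mass $r_u$ at $u$, and in case \HDm{} also
an atom of mass $r_\beta$ at $\beta$. For these parameters all our functions decay.

With one atom the kernel is $K+\sA\wedge\sB$, so \eqref{eq:rank2} gives
\begin{equation}\label{eq:one}
L=P\bigl(1+\pr\sA\sB\bigr)+\Omega(T\sA,\sB).
\end{equation}
With two atoms it is $K+\sA\wedge\sB+\sC\wedge(\sD+S(\beta,u)\sA)$. Apply
\eqref{eq:rank4}, and subtract $S(\beta,u)$ times the first row and column from the
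fourth. Expanding the Pfaffian and using \eqref{eq:rank2}, we get
\begin{equation}\label{eq:two}
PL=\bigl(P+\{\sA,\sB\}\bigr)\bigl(P+\{\sC,\sD\}\bigr)-\{\sB,\sC\}\{\sD,\sA\}
+\bigl(S(\beta,u)P+\{\sB,\sD\}\bigr)\{\sC,\sA\}.
\end{equation}

In both identities $\pr\sA\sB$ enters only through $P(1+\pr\sA\sB)$. By
Lemmas~\ref{lem:entire} and~\ref{lem:crossing} and the identity theorem, they hold
on $\mathcal U\cap\{\Re u<-d\}$ with this summand $1$ deleted. Their right sides
are then linear in $\sA$. Multiply by $\Gamma(u+t)$ and set $u=-t$. In cases \LD{}
and \HDp{} this gives $\Phi_N=Q_N$. In case \HDm{} it shows that $P\Phi_N$ is the
numerator of \eqref{eq:Q2}.

Finally, $K$ depends on $\tau$ through $e^{-\tau(z+w)}$. By the bound on $S$ in
\eqref{eq:finitebounds}, $P$ is holomorphic in $|\Im\tau|<\pi$, and it tends to $1$
as $\tau\to+\infty$. Its zeros are thus isolated, and $\Phi_N$ is the continuous
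extension of the quotient.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotics}

From now on we use the scaling \eqref{eq:scaling} and take $N$ large. Constants
$C,c$ and implied constants do not depend on $N$ or $s$. Take $d=\eps\delta$, and
replace $z$ by $\eps z$ and $x$ by $x/\eps$. The pairing and the Fredholm Pfaffians
are invariant under this dilation, and $Q_N$ is linear in $\sE$. By
Theorem~\ref{thm:finite}, $q_N(s)$ is therefore given by \eqref{eq:Q1} or
\eqref{eq:Q2} with $(-\ttt,\tbeta,\delta)$ in place of $(u,\beta,d)$ and with the
data
\begin{equation}\label{eq:data}
g_N(z)=\eps g(\eps z),\quad S_N(z,w)=S(\eps z,\eps w),\quad
\sE_N(x)=\eps\,\sE(x/\eps),\quad\sC_N(x)=\sC(x/\eps).
\end{equation}
In this section $K,P,T,\Omega,\sB,\sD$ are built from these data.

\begin{lemma}\label{lem:gamma}
Fix $m\ge0$ and real numbers $b_1,\dots,b_m$. Let $\mathbf a$ consist of
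$\eps b_1,\dots,\eps b_m$ and $N+1-m$ copies of $\alpha$. Let $\delta>0$ differ from
all $b_j$. Then for $z\in\ell_\delta$,
\[
g_N(z)\to\frac{e^{z^3/3-sz}}{2z}\prod_{j=1}^m\frac{b_j+z}{b_j-z},\qquad
|g_N(z)|\le Ce^{-\delta s}(1+|z|)^{-4}e^{-\pi\eps|\Im z|}.
\]
\end{lemma}

\begin{proof}
Put $h_N(z)=e^{Nf\eps z}\gamma_\alpha(\eps z)^{N+1-m}$. By \eqref{eq:three},
\begin{equation}\label{eq:factor}
g_N(z)=\frac{\Gamma(1+2\eps z)}{2z}\,e^{-sz}h_N(z)
\prod_{j=1}^m\frac{b_j+z}{b_j-z}\,\gamma_{1+\eps b_j}(\eps z).
\end{equation}
Since $\log\gamma_\alpha(\zeta)=-f\zeta+\sigma\zeta^3/3+O(\zeta^5)$, we have
$h_N(z)\to e^{z^3/3}$ for every $z\in\mathbb C$. This gives the limit.

For $r>0$ and real $v$, the series for $\psi$ gives
\[
\Re\psi(r+\I v)-\psi(r)=\sum_{n\ge0}\frac{v^2}{(n+r)((n+r)^2+v^2)}
\ge\int_r^\infty\frac{v^2\,dx}{x(x^2+v^2)}=\frac12\log\Bigl(1+\frac{v^2}{r^2}\Bigr).
\]
For $0<d<a$ we have
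$\log|\gamma_a(d+\I v)|=-\int_{a-d}^{a+d}\Re\psi(r+\I v)\,dr$, and hence
\[
|\gamma_a(d+\I v)|\le\gamma_a(d)\Bigl(1+\frac{v^2}{4a^2}\Bigr)^{-d}.
\]
So the product over $j$ in \eqref{eq:factor} is bounded. Moreover, with
$n=(N+1-m)\eps\delta$,
\[
|h_N(\delta+\I y)|\le h_N(\delta)\Bigl(1+\frac{\eps^2y^2}{4\alpha^2}\Bigr)^{-n}
\le h_N(\delta)\Bigl(1+\frac{n\eps^2y^2}{8\alpha^2}\Bigr)^{-2}\le C(1+|y|)^{-4}.
\]
Here we used Bernoulli's inequality and $n\eps^2\to\delta/\sigma$. Finally,
Stirling's formula gives $|\Gamma(1+2\eps z)/z|\le Ce^{-\pi\eps|\Im z|}$.
\end{proof}

The same expansion shows that $\sE_N/\widetilde\sE$ and $\sC_N/\widetilde\sC$, which
depend on neither $x$ nor $s$, tend to $1$. Also $S_N\to R$. In every factor
$S_N(z,w)$ that occurs, $\Re(z+w)$ is a fixed nonzero number. So
$|\sin\Re\zeta|\le|\sin\zeta|\le|\zeta|e^{|\Im\zeta|}$ gives
\[
|S_N(z,w)|\le C(1+|z|)(1+|w|)e^{\pi\eps(|\Im z|+|\Im w|)}.
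\]
Together with \eqref{eq:structure} and Lemma~\ref{lem:gamma}, this shows that
\begin{equation}\label{eq:count}
\text{each integration variable $z$ contributes at most }Ce^{-\delta s}(1+|z|)^{-2}.
\end{equation}

\begin{lemma}\label{lem:limit}
We have $q_N(s)\to\tQ(s)$ for every real $s$, except possibly at the zeros of
$\widetilde P$ in case \HDm. For the list $(\alpha,\dots,\alpha)$, the transform $L$
converges to the GSE Tracy--Widom distribution function $F_{\mathrm{GSE}}(s)$.
\end{lemma}

\begin{proof}
By \eqref{eq:count}, dominated convergence applies to every contour integral, and
the entries of every matrix kernel are bounded by $C(s)e^{-\delta(x+y)}$. So every
Fredholm Pfaffian converges too. For the second claim use Theorem~\ref{thm:IMS} and
Lemma~\ref{lem:gamma} with $m=0$. The limit is $P[\cdot]$ of the kernel
\[
\int_{\ell_\delta}\int_{\ell_\delta}\frac{z-w}{4zw(z+w)}\,
e^{z^3/3+w^3/3-(s+x)z-(s+y)w}\,\frac{dz}{2\pi\I}\frac{dw}{2\pi\I},
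\]
and this is the formula for $F_{\mathrm{GSE}}(s)$ in \cite[Section 2]{BBCS}.
\end{proof}

\begin{lemma}\label{lem:large}
There are $c,s_0>0$ and numbers $c_N,c_N'$ such that for $s\ge s_0$,
\[
q_N(s)=s+c_N+c_N'e^{-\kappa s}+O(e^{-cs}).
\]
The term with $c_N'$ is present only in case \HDm.
\end{lemma}

\begin{proof}
Since $q_N$ does not depend on $\delta$, we may take $\delta$ so close to $\ttt$ that
$3\delta>\ttt$, and $2\delta>\ttt-\tbeta$ in case \HDm. Assign the sizes
\[
[\sE_N]=e^{\ttt s},\qquad[\sC_N]=e^{-\tbeta s},\qquad[\sB]=[\sD]=e^{-\delta s},\qquad
[T\phi]=e^{-2\delta s}[\phi].
\]
For $s\ge0$, \eqref{eq:count} gives $\pr\phi\chi=O([\phi][\chi])$ and
$P=1+O(e^{-2\delta s})$. It also gives $|\phi(x)|+|\phi'(x)|\le C[\phi]e^{-\delta x}$
when $\nu_\phi$ lives on $\ell_\delta$. For two such functions
$\Omega(\phi,\chi)=O([\phi][\chi])$, by bilinearity and Hadamard's bound. Hence
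$\{\phi,\chi\}=\pr\phi\chi+O(e^{-2\delta s}[\phi][\chi])$.

Thus \eqref{eq:Q1} equals $\pr{\sE_N}\sB+O(e^{(\ttt-3\delta)s})$. In \eqref{eq:Q2}
each product of two braces is $O(e^{(\ttt-\tbeta-2\delta)s})$. So for large $s$ that
expression equals
\[
\pr{\sE_N}\sB+S_N(\tbeta,-\ttt)\pr{\sC_N}{\sE_N}+O(e^{-cs}).
\]
Its second term is a multiple of $e^{-\kappa s}$.

It remains to evaluate $\pr{\sE_N}\sB$. By \eqref{eq:AB} it is the integral over
$\ell_\delta$, against $dz/2\pi\I$, of
\[
\sE_N(0)\,\eps g^*(\eps z)=\frac{e^{s(\ttt-z)}}{(z-\ttt)^2}\,v_N(z),
\]
where $v_N$ does not depend on $s$. The double pole comes from the factor
$\gamma_t^2$ in $g^*$. We have $v_N(\ttt)=1$, because
$(t-\zeta)\gamma_t(\zeta)\to1/\Gamma(2t)$ as $\zeta\to t$, and
$\gamma_a(-t)\gamma_a(t)=1$ for the remaining entries $a$. Move the contour to
$\ell_{\delta'}$ with $\delta'>\ttt$, taking $\delta'<\tbeta$ in case \HDp. The pole
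contributes $s-v_N'(\ttt)$. The new integral is $O(e^{(\ttt-\delta')s})$ by
Lemma~\ref{lem:gamma}.
\end{proof}

\section{The shift argument}\label{sec:shift}

Write $x_+=\max\{x,0\}$ and define
\[
k(x)=x_+\ \text{ in case }\LD,\qquad
k(x)=\int_0^{x_+}(1-e^{-\kappa y})\,dy\ \text{ in case }\HD.
\]
The function $k$ has constant sign, $|k|$ is nondecreasing, and
\begin{equation}\label{eq:kbound}
|k(x)|+|k'(x)|\le C_\lambda e^{\lambda x}\qquad\text{for every }\lambda>A_0.
\end{equation}
Also $\Delta k'=\mathbf 1_{(0,\infty)}$ as distributions. If $Y$ is a random variable
such that $q(s)=\E\,k(s-Y)$ is finite for all $s$, Fubini's theorem therefore gives
\begin{equation}\label{eq:invert}
\Delta q'(s)=\Pb(Y\le s)\qquad\text{as distributions.}
\end{equation}

Let $G_1,G_2$ be standard Gumbel variables, so that $\Pb(G_i\le y)=e^{-e^{-y}}$. In
case \HD{} let $e^{G_3}\sim\Gamm(1+\beta-t)$. Take these independent of each other
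and of $Z_N$. Put $\xi_N=G_1+G_2$ in case \LD{} and $\xi_N=G_1+G_2+G_3$ in case \HD.
As $N\to\infty$, $\xi_N$ converges in law to a sum of standard Gumbel variables.

\begin{lemma}\label{lem:shift}
With $Y_N=X_N+\eps\xi_N$, we have $q_N(s)=\E\,k(s-Y_N)$ for all $s\in\R$.
\end{lemma}

\begin{proof}
By the integral formula for $K_0$,
\[
2K_0(2e^{-x/2})=\int_\R e^{-e^{-y}}e^{-e^{y-x}}\,dy
=\int_\R\Pb(G_1\le y\le x-G_2)\,dy=\E\,(x-G_1-G_2)_+ .
\]
Taking $x=\tau-\log Z_N=(s-X_N)/\eps$ settles case \LD.

In case \HD{} put $p=\beta-t=\eps\kappa$. For any measurable $H\ge0$,
\begin{align*}
\frac1{\Gamma(p)}\int_0^\infty H(\log w)\,w^{-p-1}e^{-1/w}\,dw
&=\frac1{\Gamma(p)}\int_\R H(y)e^{-py}\,\Pb(G_1\le y)\,dy\\
&=\E\,\frac{e^{-pG_1}}{\Gamma(p)}\int_0^\infty H(G_1+y)e^{-py}\,dy\\
&=\E\int_0^\infty H(G_3+y)\,pe^{-py}\,dy .
\end{align*}
The last step holds because the law of $G_3$ has density $e^{-py}/\Gamma(1+p)$ with
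respect to that of $G_1$. The computation is valid for either sign of $p$. Now take
$H(y)=\E\,(\tau-\log Z_N-G_1-G_2-y)_+$ and use
$\eps\int_0^\infty(x/\eps-y)_+\,pe^{-py}\,dy=k(x)$.
\end{proof}

\section{Tail estimates and the limit law}\label{sec:tails}

\begin{proof}[Proof of Theorem~\ref{thm:tails}, upper tail]
The operator $\Delta\partial_s$ sends the explicit part of the expansion in
Lemma~\ref{lem:large} to the constant $1$. Fix a smooth probability density $b$
supported in $[-1,0]$, and let $s>s_0+1$. Apply \eqref{eq:invert} and
Lemma~\ref{lem:shift}, and move the derivatives from the error term onto $b$. This
gives
\[
\Pb(Y_N\le s)\ge\int_\R b(y-s)\,\Pb(Y_N\le y)\,dy=1+O(e^{-cs}).
\]
By independence, $\Pb(X_N\ge s)\,\Pb(\xi_N>0)\le\Pb(Y_N>s)$, and $\Pb(\xi_N>0)$ is
bounded away from zero. Smaller $s$ are covered by enlarging $C$.
\end{proof}

For the lower tail we use Pr\'ekopa's theorem \cite{Pre}: if $F(x,y)$ is jointly
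log-concave, then $\int F(x,y)\,dy$ is log-concave in $x$.

\begin{proof}[Proof of Theorem~\ref{thm:tails}, lower tail]
By Markov's inequality it is enough to prove
\begin{equation}\label{eq:moments}
\limsup_{N\to\infty}\E\,e^{-\lambda X_N}<\infty\qquad\text{for every }\lambda>0.
\end{equation}
Let $Z_n^\circ$ be the half-space partition function from $(1,1)$ to $(n,n)$ with
all weights $\Gamm(2\alpha)$. Put
\[
m_n(p)=\E\,(e^{nf}Z_n^\circ)^{-p},\qquad
L_n(s)=\E\exp\bigl(-e^{nf-s(\sigma n)^{1/3}}Z_n^\circ\bigr).
\]

\emph{Step 1: one exponential moment.} The logarithm of a weight has a log-concave
density, proportional to $e^{-2\alpha y-e^{-y}}$. The quantity $e^{-\tau}Z_n^\circ$ is
a sum of exponentials of linear functions of $\tau$ and the log-weights, so it is
jointly convex in them. By Pr\'ekopa's theorem, $L_n$ is log-concave.

By Lemma~\ref{lem:limit}, $L_n$ converges to a distribution function. Hence there
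are $s_1<s_2$ with $L_n(s_1)\le\frac12L_n(s_2)$ for all large $n$. Concavity and
$L_n\le1$ now give $L_n(s)\le2^{(s-s_1)/(s_2-s_1)}$ for all $s$. Also
\[
\Pb\bigl(\log Z_n^\circ+nf\le s(\sigma n)^{1/3}\bigr)\le eL_n(s).
\]
So there are $c,C>0$ with $m_n(p)\le C$ for all large $n$ and $0\le p\le cn^{-1/3}$.

\emph{Step 2: all exponential moments.} Let $p=\lambda\eps$. Fix an integer $j$ so
large that $p\le c\lceil N/j\rceil^{-1/3}$ for all large $N$. Write
$N=n_1+\dots+n_j$ with $|n_i-N/j|<1$. Keep only the paths that visit $(l,l)$ and
$(l+1,l+1)$ for each $l=n_1+\dots+n_i$ with $1\le i<j$. This bounds $Z_N^\circ$ below
by a product of independent copies of $Z_{n_1}^\circ,\dots,Z_{n_j}^\circ$ and $j-1$
single weights. The moment of order $-p$ of a single weight is
$\eta=\Gamma(2\alpha+p)/\Gamma(2\alpha)$, which tends to $1$. Hence
$m_N(p)\le C^j\eta^{j-1}$ stays bounded.

\emph{Step 3: comparison.} By the proof of Lemma~\ref{lem:entire}, $Z_N$ is a
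partition function from $(1,1)$ to $(N,N)$ from which $i\in\{1,2\}$ common weights
have been removed. For large $N$ all its shape parameters are at most $2\alpha$, and
$\Gamm(\theta)$ decreases stochastically in $\theta$. Restoring the removed weights
as independent $\Gamm(2\alpha)$ variables thus gives a variable that dominates
$Z_N^\circ$. Therefore $\eta^i\,\E\,e^{-\lambda X_N}\le m_N(p)$, which proves
\eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Theorem~\ref{thm:tails} the sequence $X_N$ is tight. Let $X$ be its limit in law
along a subsequence. Then $Y_N$ has the same limit. For every $\lambda>0$ the moment
$\E\,e^{-\lambda\eps\xi_N}$ is a ratio of Gamma values that tends to $1$. By
\eqref{eq:moments}, $\E\,e^{-\lambda Y_N}$ is therefore bounded and
$\E\,e^{-\lambda X}<\infty$. By \eqref{eq:kbound} the variables $k(s-Y_N)$ are
uniformly integrable. So Lemma~\ref{lem:shift} gives, along the subsequence,
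\[
q_N(s)\to q(s):=\E\,k(s-X)\qquad\text{for every }s\in\R.
\]

The function $q$ is continuous. By Lemma~\ref{lem:limit} it agrees with the
meromorphic function $\tQ$ outside a discrete set. Thus the real singularities of
$\tQ$ are removable, and $q=\tQ$ is real-analytic. Now \eqref{eq:invert} and right
continuity give $\Pb(X\le s)=\Delta\tQ'(s)$ for every $s$. This determines the law of
$X$, so both convergences hold along the full sequence.

Finally let $A>A_0$. By \eqref{eq:kbound} we have
$|\tQ(x)|+|\tQ'(x)|\le C_\lambda'e^{\lambda x}$ for every $\lambda>A_0$. Choosing
$\lambda$ on either side of $A$ shows that $e^{-Ax}\tQ(x+s)$ and $e^{-Ax}\tQ'(x+s)$
decay exponentially at both ends. Integration by parts gives
\[
\int_\R(A-\I y)e^{-Ax}e^{\I xy}\,\tQ(x+s)\,dx=\int_\R e^{\I xy}e^{-Ax}\tQ'(x+s)\,dx .
\]
The right side is the Fourier transform of a smooth integrable function. By
inversion at $x=0$, the double integral in \eqref{eq:law} equals $\tQ'(s)$.
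\end{proof}

\end{document}
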